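\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\Hh}{\mathbb H^3}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dB}{\partial_{\mathrm{Bers}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{copytheo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{exa}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The Bers density theorem for infinite-type Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

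\begin{abstract}
We prove that, for every hyperbolic Riemann surface $R$, every Kleinian group which uniformizes $R$ on a simply connected invariant domain is an algebraic limit of quasi-Fuchsian groups in the Bers slice of $R$. This extends the Bers density theorem to all surfaces of infinite type, where its version for the norm topology is known to fail. We also obtain two results in the norm topology. The topological quasi-Fuchsian b-groups, such as those found by Matsuda, are nowhere dense in every Bers boundary. Moreover, there is a surface with a bounded pants decomposition whose Bers boundary has a non-empty open subset containing no cusp.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\D/\Gamma$ be a hyperbolic Riemann surface, where $\Gamma$ is a torsion-free Fuchsian group. The Bers embedding realizes the Teichm\"uller space $\Teich(\Gamma)$ as a bounded domain in the Banach space $B(\Gamma)$ of bounded holomorphic quadratic differentials. Each $\varphi\in B(\Gamma)$ has a developing map $W_\varphi$ and a monodromy $\chi_\varphi$. The set $S(\Gamma)$ of those $\varphi$ for which $W_\varphi$ is univalent parametrizes the Kleinian groups which uniformize $R$ on a simply connected invariant domain. It contains $\Teich(\Gamma)$ and the Bers boundary $\dB\Teich(\Gamma)$. The basic problem on degeneration is to decide which of these groups are limits of quasi-Fuchsian groups, and what the typical limit looks like.

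When $R$ has finite area, three theorems answer this problem. First, every point of $S(\Gamma)$ is a limit of points of $\Teich(\Gamma)$. This was conjectured by Bers \cite{Ber}. Bromberg \cite{Bro}, together with earlier work of Minsky, proved it for groups without parabolic elements, and the general case follows from the ending lamination theorem of Brock, Canary and Minsky \cite{BCM}. Second, by Bers \cite{Ber} and Maskit \cite{Mas}, the developing map of a boundary point never extends to a homeomorphism of the sphere. Third, cusps are dense in the boundary, by McMullen \cite{McM}.

When $R$ is of infinite type, the known results are mainly counterexamples. Gehring \cite{Geh}, Sugawa \cite{Sug1} and Matsuzaki \cite{Mz} found points of $S(\Gamma)$ outside the norm closure of $\Teich(\Gamma)$, respectively for the trivial group, for all groups of the second kind, and for certain groups of the first kind. Matsuda \cite{Mat1} constructed boundary points, called David--Fuchsian b-groups, whose developing maps do extend to homeomorphisms. In \cite{Mat2} he used them to show that \emph{maximal} cusps need not be dense.

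For a surface of finite area, convergence in norm is the same as locally uniform convergence of the developing maps. For other surfaces the two notions differ. The second one implies algebraic convergence of the groups, and it makes $S(\Gamma)$ compact. Our main result is that, with this notion of convergence, the density theorem holds without any assumption on the topology or the geometry of the surface.

\begin{copytheo}[Theorem \ref{thm:density}]
Let $\Gamma$ be any torsion-free Fuchsian group and let $\varphi\in S(\Gamma)$. Then there are $\varphi_m\in\Teich(\Gamma)$ such that $\varphi_m\to\varphi$ and $W_{\varphi_m}\to W_\varphi$ locally uniformly on $\D$. In particular, $\chi_{\varphi_m}(\gamma)\to\chi_\varphi(\gamma)$ for every $\gamma\in\Gamma$.
\end{copytheo}

The approximating groups are quasiconformal deformations of the whole group $\Gamma$, and they uniformize exactly the surface $R$. The finite-area theorem provides approximations only for finitely generated subgroups, with no control of their dilatation. The main step is a surgery (Proposition \ref{prop:surgery}) which turns a deformation of a suitable subgroup into a deformation of $\Gamma$. Its cost is a quasiconformal map supported on a collar, whose dilatation is bounded by an \emph{absolute} constant. Among many disjoint collars one has small area, and the surgery along that collar is almost invisible.

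We then return to the norm topology and to the other two theorems. The theorem of Bers and Maskit survives on an open dense set, so the phenomenon of \cite{Mat1} is never typical.

\begin{copytheo}[Theorem \ref{thm:nowhere}]
For every torsion-free Fuchsian group $\Gamma$, there is an open dense subset of $\dB\Teich(\Gamma)$ on which $W_\varphi(\D)$ is not a Jordan domain. In particular, David--Fuchsian b-groups are nowhere dense in $\dB\Teich(\Gamma)$.
\end{copytheo}

McMullen's theorem, on the other hand, fails even if all cusps are admitted.

\begin{copytheo}[Theorem \ref{thm:cusps}]
There is a Cantor set whose complement $R=\D/\Gamma$ has a decomposition into isometric pairs of pants, such that $\Gamma$ is of the first kind and cusps are not dense in $\dB\Teich(\Gamma)$. The same conclusion holds for every surface which contains a convex region bounded by complete geodesics sufficiently far from each other.
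\end{copytheo}

Section \ref{sec:pre} collects the results which we quote. Section \ref{sec:surgery} constructs the surgery, and Section \ref{sec:density} proves the main theorem. Sections \ref{sec:nowhere} and \ref{sec:cusps}, which do not depend on Sections \ref{sec:surgery} and \ref{sec:density}, treat the norm topology. Section \ref{sec:comp} compares the results and methods with earlier work.

\section{Preliminaries}\label{sec:pre}

\subsection{Teichm\"uller spaces and univalent functions}

All Fuchsian groups are torsion-free and act on the unit disk $\D$. We use the hyperbolic density $\rho(z)=2/(1-|z|^2)$. We write $d$ for the distance in $\D$ and in $\Hh$, $[x,y]$ for a geodesic segment, and $\Delta(z,r)$ for a closed hyperbolic disk. Reflection in the unit circle is denoted by $z^*=1/\bar z$.

For a holomorphic quadratic differential $\varphi$ on $\D$, put $|\varphi|_z=\rho(z)^{-2}|\varphi(z)|$ and $\|\varphi\|=\sup_z|\varphi|_z$. The space $B(\Gamma)$ consists of the $\Gamma$-invariant differentials of finite norm. Let $W_\varphi(z)=z+O(z^3)$ be the meromorphic function on $\D$ with Schwarzian derivative $\varphi$. The monodromy is defined by $W_\varphi\circ\gamma=\chi_\varphi(\gamma)\circ W_\varphi$.

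A quasiconformal homeomorphism of $\Ch$ is \emph{$\Gamma$-compatible} if its Beltrami coefficient is $\Gamma$-invariant. We identify $\Teich(\Gamma)$ with the set of Schwarzian derivatives of the $\Gamma$-compatible maps which are conformal on $\D$. This set is open in $B(\Gamma)$, and $\dB\Teich(\Gamma)$ always denotes its boundary for the norm, with the norm topology. The set $S(\Gamma)$ is closed under locally uniform convergence. By the theorems of Ahlfors--Weill and Nehari \cite{Ahl},
\begin{equation}\label{eq:nehari}
\{\|\varphi\|<1/2\}\subset\Teich(\Gamma)\subset S(\Gamma)\subset\{\|\varphi\|\le3/2\},
\end{equation}
and $W_\varphi$ has a $5$-quasiconformal extension if $\|\varphi\|\le1/3$.

\begin{de}[cf.\ \cite{Mat1}]
A point $\varphi\in S(\Gamma)$ is a \emph{cusp} if $\chi_\varphi$ sends some hyperbolic element to a parabolic one. A point $\varphi\in\dB\Teich(\Gamma)$ is a \emph{topological quasi-Fuchsian b-group} if $W_\varphi$ extends to a homeomorphism of $\Ch$. It is a \emph{David--Fuchsian b-group} if the extension can be chosen to be a David map.
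\end{de}

\begin{theo}[Bers density theorem; \cite{Bro,BCM}, see also \cite{NS,Ohs}]\label{thm:finite}
If $\D/\Gamma$ has finite area, then $\Teich(\Gamma)$ is dense in $S(\Gamma)$.
\end{theo}

\begin{theo}\label{thm:zhu}
For every Fuchsian group $\Gamma$ the following hold.
\begin{enumerate}
\item $\Teich(\Gamma)=\Teich(1)\cap B(\Gamma)$ \textup{(\cite{DE})}.
\item $\Teich(\Gamma)$ is a connected component of the interior of $S(\Gamma)$ in $B(\Gamma)$ \textup{(\cite{Zhu}; see also \cite{Sug2})}.
\end{enumerate}
\end{theo}

We also use the following case of the Rickman--Bers gluing lemma \cite[Lemma 2]{DH}.

\begin{lem}\label{lem:glue}
Let $h$ be a homeomorphism of $\Ch$ which is $K$-quasiconformal on an open set $O$ and is the identity outside $O$. Then $h$ is $K$-quasiconformal, and its Beltrami coefficient vanishes almost everywhere outside $O$.
\end{lem}

\subsection{The Epstein map}

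This subsection is needed only in Sections \ref{sec:nowhere} and \ref{sec:cusps}. We write $(x|z)_y=\frac12(d(x,y)+d(z,y)-d(x,z))$ for the Gromov product in $\Hh$. It differs from $d(y,[x,z])$ by a bounded amount. A path $\sigma$ is an \emph{$A$-quasigeodesic} if $|s-t|/A-A\le d(\sigma(s),\sigma(t))\le A|s-t|+A$. For the Morse lemma and the local-to-global principle for quasigeodesics, see \cite[Chapter 3]{CDP}.

Let $\iota$ be the $\Aut(\D)$-equivariant isometry of $\D$ onto the plane in $\Hh$ bounded by the unit circle. For a locally univalent function $W$, let $M_z$ be the M\"obius transformation with the same $2$-jet as $W$ at $z$. The \emph{Epstein map} \cite{Eps} of $W$ is $p(z)=M_z(\iota(z))$. If $M$ is a M\"obius transformation and $g\in\Aut(\D)$, the Epstein map of $M\circ W\circ g$ is $M\circ p\circ g$. Hence the Epstein map $p_\varphi$ of $W_\varphi$ is $\chi_\varphi$-equivariant.

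\begin{lem}\label{lem:epstein}
Let $\varphi\in S(1)$.
\begin{enumerate}
\item The map $p_\varphi$ is Lipschitz with an absolute constant. If $W_\varphi$ has a limit at $\xi\in\partial\D$, then $p_\varphi$ has the same limit there.
\item A $1$-separated subset of $\D$ has at most $n(r)$ points which $p_\varphi$ maps into a given ball of radius $r$, where $n(r)$ depends only on $r$.
\item $\varphi\in\Teich(1)$ if and only if $p_\varphi$ is a quasi-isometric embedding.
\item For each $K$ there are $\varepsilon,A>0$ with the following property. If $W_{\varphi_0}$ has a $K$-quasiconformal extension and $|\varphi-\varphi_0|_z\le\varepsilon$ along a geodesic segment or line, then $p_\varphi$ is an $A$-quasigeodesic on it.
\end{enumerate}
\end{lem}

\begin{proof}
The osculating transformations satisfy the differential equation
\begin{equation}\label{eq:ode}
M_z^{-1}\,dM_z=\tfrac12\varphi(z)(w-z)^2\partial_w\,dz .
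\end{equation}
At $z=0$ this and \eqref{eq:nehari} bound the derivative of $p_\varphi$, and naturality gives the same bound everywhere.

Postcompose $W=W_\varphi$ so that it omits $\infty$, and put $\delta(z)=\dist(W(z),\partial W(\D))$. By the theorems of Koebe and Bieberbach, $p(z)$ is at a uniformly bounded distance from the point $(W(z),\delta(z))$ of the upper half-space. This proves the rest of (1). The set $W(\Delta(z,1/3))$ has visual area bounded below as seen from $p(z)$. These sets are disjoint for $1$-separated points, which proves (2). Moreover,
\[
d(p(z),p(z'))=\log\Big(1+\frac{|W(z)-W(z')|}{\delta(z)}\Big)\Big(1+\frac{|W(z)-W(z')|}{\delta(z')}\Big)+O(1).
\]
By Gehring and Osgood \cite{GO}, $W(\D)$ is a quasidisk if and only if $d(z,z')$ is bounded above by an affine function of this logarithm, and the constants depend only on each other. This proves (3), with constants depending only on the dilatation of an extension.

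For (4), apply Gronwall's inequality to \eqref{eq:ode}. On a subsegment of length at most $l$, the maps $p_\varphi$ and $p_{\varphi_0}$ agree, up to an isometry of $\Hh$, with an error $O_l(\varepsilon)$. Choose $l$ so large that the local-to-global principle applies, and then choose $\varepsilon$ so that this error is less than $1$.
\end{proof}

\section{Surgery along a separated core}\label{sec:surgery}

In this section $\Gamma$ contains a hyperbolic element and $R=\D/\Gamma$ has infinite area. Every finitely generated subgroup of $\Gamma$ is then of the second kind. The symbol $\lesssim$ denotes an inequality up to an absolute multiplicative constant.

\subsection{Separated cores}

\begin{de}
Let $\Gamma'\subset\Gamma$ be a finitely generated subgroup containing a hyperbolic element, let $n\ge1$, and let $C$ be the closed convex hull of $\Gamma'\Delta(0,n)$. We call $(\Gamma',C)$ a \emph{separated core of radius $n$} if
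\[
d(C,\gamma C)\ge1/2\qquad\text{for all }\gamma\in\Gamma\setminus\Gamma'.
\]
\end{de}

\begin{lem}\label{lem:core}
For every $n\ge1$ and every finite subset of $\Gamma$, there is a separated core $(\Gamma',C)$ of radius $n$ such that $\Gamma'$ contains that subset.
\end{lem}

\begin{proof}
If $\Gamma$ is finitely generated, take $\Gamma'=\Gamma$. Suppose that it is not. By a \emph{geodesic subsurface} we mean a closed connected subsurface of $R$ of finite area, bounded by finitely many disjoint simple closed geodesics. Every finitely generated subgroup is carried by one.

Given a geodesic subsurface, consider all those which contain it. Choose one of them, $U$, whose boundary length exceeds the infimum by less than $1$. We claim that distinct lifts of $U$ are at distance at least $1$. Otherwise the shortest essential arc in $R\setminus\operatorname{int}U$ with ends on $\partial U$ has length $t<1$. It is simple and orthogonal to $\partial U$. Together with the boundary curves which it meets, it spans a geodesic pair of pants, possibly with punctures.

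If the arc joins two curves of lengths $l_1,l_2$, the third cuff has length $l_3$, where
\[
\cosh\tfrac{l_3}2=\sinh\tfrac{l_1}2\sinh\tfrac{l_2}2\cosh t-\cosh\tfrac{l_1}2\cosh\tfrac{l_2}2\le\tfrac12e^{(l_1+l_2)/2}\sinh^2\tfrac t2 .
\]
If its ends divide one curve into arcs of lengths $l_1,l_2$, the other two cuffs have lengths $l_1',l_2'$, where
\[
\cosh\tfrac{l_i'}2=\sinh\tfrac{l_i}2\sinh\tfrac t2\le\tfrac12e^{l_i/2}\sinh\tfrac t2 .
\]
In both cases, adding the pair of pants to $U$ changes the boundary length by at most $4\log\sinh\frac12<-2$. If some of the resulting boundary curves coincide, they disappear and the length decreases further. This contradicts the choice of $U$.

We therefore obtain finitely generated groups $\Gamma_1\subset\Gamma_2\subset\cdots$ with union $\Gamma$, and closed convex $\Gamma_k$-invariant sets $U_1\subset U_2\subset\cdots$ in $\D$, such that
\begin{equation}\label{eq:sep}
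d(U_k,\gamma U_k)\ge1\qquad(\gamma\in\Gamma\setminus\Gamma_k).
\end{equation}
Let $C_k$ be the closed convex hull of $\Gamma_k\Delta(0,n)$. It lies within distance $n'=n+d(0,U_1)$ of $U_k$. We show that $(\Gamma_k,C_k)$ is separated for all large $k$.

If not, for infinitely many $k$ there are $\gamma_k\notin\Gamma_k$, $x_k\in C_k$ and $y_k\in\gamma_kC_k$ with $d(x_k,y_k)<1/2$. By \eqref{eq:sep} and symmetry, we may assume $d(x_k,U_k)\ge1/4$. Take the perpendicular bisector of the shortest segment from $x_k$ to $U_k$, and the open half-plane bounded by it which contains $x_k$. This half-plane meets $\Gamma_k\Delta(0,n)$, because $x_k\in C_k$. It is at distance at least $1/8$ from a half-plane containing $U_k$, so its part within distance $n'$ of $U_k$ has diameter bounded in terms of $n'$. After applying elements of $\Gamma_k$, we may thus assume that $(x_k)$ is bounded.

There is then a bounded sequence $z_k\in\gamma_kU_k$. The increasing union $\bigcup_jU_j$ is $\Gamma$-invariant, so it contains every $z_k$. By Dini's theorem $d(z_k,U_k)\to0$, contrary to \eqref{eq:sep}.
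\end{proof}

We fix some notation for a separated core $(\Gamma',C)$. The set $C$ contains the convex hull of the limit set $\Lambda(\Gamma')$ and lies at a bounded distance from it. Thus $\partial C/\Gamma'$ is compact, and each component $c$ of $\partial C$ joins the two ends of a component of $\partial\D\setminus\Lambda(\Gamma')$. The curve $c$ is of class $C^1$ and consists of geodesic arcs and arcs of circles of radius $n$. Its curvature $\kappa$ satisfies $0\le\kappa\le\coth1<2$.

On the component of $\D\setminus C$ bounded by $c$, we use the coordinates $(s,r)$, where $r$ is the distance to $C$ and $s$ is the arc length parameter of the nearest point of $c$. The metric is
\[
dr^2+(\cosh r+\kappa(s)\sinh r)^2ds^2 .
\]
Hence these coordinates are bi-Lipschitz, with an absolute constant, on the \emph{collar}
\[
N_c=\{0<r<1/8\}.
\]
Put $C^+=C\cup\bigcup_cN_c$, the open $1/8$-neighborhood of $C$. Let $D_c$ be the Jordan domain containing $N_c$ which is bounded by $c$, $c^*$ and their two common endpoints. Then
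\begin{equation}\label{eq:partition}
\Ch=C\sqcup C^*\sqcup\Lambda(\Gamma')\sqcup\bigsqcup_cD_c ,
\end{equation}
and only finitely many $D_c$ have spherical diameter greater than a given positive number.

\subsection{A uniform Poincar\'e inequality}

The separation of the core enters the estimates through the next lemma. No boundary condition is imposed on $\partial Q\cap\D$.

\begin{lem}\label{lem:poincare}
Let $Q$ be a component of $\D\setminus\Gamma C$. Let $v$ be a real function which is smooth in $Q$, continuous on the Euclidean closure $\overline Q$, and zero on $\overline Q\cap\partial\D$. Then, for the hyperbolic metric,
\[
\int_Qv^2\lesssim\int_Q|\nabla v|^2 .
\]
\end{lem}

\begin{proof}
We first prove an isoperimetric inequality. Let $E\subset\overline Q\cap\D$ be a compact region. Suppose that its free boundary $Z$, the closure of $\partial E\cap Q$, is a finite disjoint union of smooth simple closed curves and simple arcs with ends on $\partial Q$. We claim that
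\begin{equation}\label{eq:iso}
\area(E)\lesssim\length(Z).
\end{equation}
Every point of $E\setminus Z$ is the midpoint of a short geodesic segment in $E$. For a point on $\partial Q$, take a segment tangent to the adjacent convex set $\gamma C$. So the extreme points of the convex hull of $E$ lie in $Z$, and $E$ is contained in the convex hull of $Z$.

Let $\sigma$ be a component of $Z$ of length less than $1/2$. By separation, either $\sigma$ is closed or both of its ends lie on the same component of $\partial Q\cap\D$. Since the translates of $C$ are connected and unbounded, $\sigma$ is the free boundary of a compact region $E_\sigma\subset\overline Q\cap\D$. By the preceding paragraph, $E_\sigma$ lies in a disk of radius $\length(\sigma)$. Hence $\area(E_\sigma)\lesssim\length(\sigma)$.

Replacing $E$ by its symmetric difference with all the $E_\sigma$ removes these components of $Z$ and leaves the others unchanged. We may therefore assume that every component of $Z$ has length at least $1/2$. Then $Z$ is covered by $\lesssim\length(Z)$ disks of radius $1$. Each of these lies in a geodesic polygon with a fixed number of vertices. Thus $E$ lies in a convex polygon with $\lesssim\length(Z)$ vertices. A hyperbolic $k$-gon has area less than $k\pi$, and \eqref{eq:iso} follows.

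The rest is Cheeger's argument. We may assume that $\int_Q|\nabla v|^2$ is finite. The function $\max(|v|-\varepsilon,0)$ vanishes outside a compact subset of $\D$, and $\partial Q\cap\D$ is a locally finite union of disjoint $C^1$ curves. By approximation, it suffices to treat restrictions of functions $v\in C_c^\infty(\D)$. For these, Sard's theorem, \eqref{eq:iso} and the coarea formula give
\[
\int_Qv^2=\int_0^\infty\area(Q\cap\{v^2\ge t\})\,dt\lesssim\int_Q|\nabla(v^2)|\le2\Big(\int_Qv^2\Big)^{1/2}\Big(\int_Q|\nabla v|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Extension of a deformation to the whole group}

\begin{prop}\label{prop:surgery}
There is an absolute constant $K_0$ with the following property. Let $(\Gamma',C)$ be a separated core, and let $F$ be a $\Gamma'$-compatible quasiconformal map which is conformal on $C^+$. Then there are quasiconformal homeomorphisms $w,\omega$ of $\Ch$ such that
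\begin{enumerate}
\item $w$ is $\Gamma$-compatible and conformal on $\D$;
\item $\omega$ is $K_0$-quasiconformal, and its Beltrami coefficient vanishes almost everywhere outside $F(C^+\setminus C)$;
\item $w=\omega\circ F$ on $C$.
\end{enumerate}
\end{prop}

Note that $K_0$ does not depend on the dilatation of $F$.

\begin{proof}
We first compress each $D_c$ into $N_c$. That is, we choose a quasiconformal homeomorphism $\Theta$ of $\Ch$ which commutes with $\Gamma'$ and satisfies
\begin{equation}\label{eq:theta}
\Theta|_C=\mathrm{id},\qquad\Theta(D_c)=N_c,\qquad\Theta\big((s,0)^*\big)=(s,1/8).
\end{equation}
To construct it, note that the $D_c$ project to finitely many disjoint annuli in $(\Ch\setminus\Lambda(\Gamma'))/\Gamma'$. Enlarge each annulus slightly across the image of $c^*$. Take a bi-Lipschitz self-map of the enlarged annulus, isotopic to the identity relative to the boundary, whose lift has the prescribed values on $c^*$. Lift these maps and extend by the identity. The result is quasiconformal by Lemma \ref{lem:glue}. We need no bound on its dilatation.

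Let $\mu$ be the restriction to $C^*$ of the Beltrami coefficient of $F\circ\Theta$. It is $\Gamma'$-invariant, and $\gamma C^*\cap C^*=\emptyset$ for $\gamma\notin\Gamma'$. So $\mu$ extends to a $\Gamma$-invariant coefficient of the same norm which vanishes outside $\Gamma C^*$. Let $w$ solve the corresponding Beltrami equation. Then (1) holds.

The maps $w$ and $F\circ\Theta$ have the same coefficient on $C\cup C^*$. By \eqref{eq:partition}, the coefficient of
\[
\omega_0=w\circ\Theta^{-1}\circ F^{-1}
\]
vanishes almost everywhere outside $\bigcup_cF(N_c)$. Also $w=\omega_0\circ F$ on $C$. It remains to improve $\omega_0$ inside each $F(N_c)$.

\begin{claim}\label{claim:K0}
For each $c$ there is a $K_0$-quasiconformal map $k_c:N_c\to w(D_c)$ with the same boundary values as $w\circ\Theta^{-1}$, where $K_0$ is absolute.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:K0}]
Write $N=N_c$ and $D=D_c$. For a Jordan domain $V$ and disjoint closed boundary arcs $I,J$, let $\capa(V;I,J)$ be the least Dirichlet integral of a function continuous on $\overline V$ which is $0$ on $I$ and $1$ on $J$. This is the modulus of the corresponding quadrilateral. We shall prove that
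\begin{equation}\label{eq:cap}
\capa(N;\Theta I,\Theta J)\lesssim\capa(w(D);wI,wJ)=:M
\end{equation}
for all such arcs $I,J\subset\partial D$.

Compose the extremal harmonic function on $w(D)$ with $w$. We obtain a continuous function $u$ on $\overline D$. Put $u^*(z)=u(z^*)$. Let $Q$ be the component of $\D\setminus\Gamma C$ containing $N$. Both $Q$ and $Q^*$ lie in $D$, and $w$ is conformal on both. Therefore
\begin{equation}\label{eq:energy}
\int_Q|\nabla u|^2+\int_Q|\nabla u^*|^2\le M .
\end{equation}
The function $u-u^*$ is continuous on $\overline Q$ and vanishes on $\overline Q\cap\partial\D$. Lemma \ref{lem:poincare} gives $\int_N(u-u^*)^2\lesssim M$. Integrating $\partial_ru^*$ across the collar and using \eqref{eq:energy}, we deduce that
\begin{equation}\label{eq:jump}
\int_{\mathbb R}\int_0^{1/8}\big|u(s,r)-u^*(s,\tfrac18-r)\big|^2\,dr\,ds\lesssim M .
\end{equation}
Now define a function on $N$ by
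\[
\tilde u(s,r)=(1-8r)\,u(s,r)+8r\,u^*(s,\tfrac18-r).
\]
It is continuous on $\overline N$, including the two endpoints of $c$, where $u=u^*$. By \eqref{eq:theta} it equals $u\circ\Theta^{-1}$ on $\partial N$. By \eqref{eq:energy} and \eqref{eq:jump} its Dirichlet integral is $\lesssim M$. This proves \eqref{eq:cap}.

Passing to the complementary pair of arcs replaces both capacities by their reciprocals, so the reverse of \eqref{eq:cap} holds too. After $N$ and $w(D)$ are mapped conformally onto a half-plane with a pair of corresponding boundary points sent to $\infty$, the boundary map $w\circ\Theta^{-1}$ is therefore quasisymmetric with an absolute constant. Its Beurling--Ahlfors extension \cite{Ahl} gives $k_c$.
\end{proof}

Put $\omega=k_c\circ F^{-1}$ on each $F(N_c)$ and $\omega=\omega_0$ elsewhere. The map $\omega_0^{-1}\circ\omega$ preserves each of the Jordan domains $F(N_c)$, fixes their boundaries pointwise, and is the identity outside them. Their diameters tend to zero if there are infinitely many, so it is a homeomorphism. By Lemma \ref{lem:glue}, $\omega$ is quasiconformal, and its coefficient vanishes almost everywhere outside $\bigcup_cF(N_c)$. Since $F$ is conformal on each $N_c$, the map $\omega$ is $K_0$-quasiconformal. This proves (2) and (3).
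\end{proof}

\section{Approximation by quasi-Fuchsian groups}\label{sec:density}

In this section we prove the main theorem.

\begin{theo}\label{thm:density}
Let $\Gamma$ be any torsion-free Fuchsian group and let $\varphi\in S(\Gamma)$. Then there are $\varphi_m\in\Teich(\Gamma)$ such that $\varphi_m\to\varphi$ and $W_{\varphi_m}\to W_\varphi$ locally uniformly on $\D$. In particular, $\chi_{\varphi_m}(\gamma)\to\chi_\varphi(\gamma)$ for every $\gamma\in\Gamma$.
\end{theo}

The proof has two steps:
\begin{itemize}
\item in Subsection \ref{subsec:fg} we approximate $W_\varphi$ on a core, by embedding the group of the core in a Kleinian group to which Theorem \ref{thm:finite} applies;
\item in Subsection \ref{subsec:proof} we choose a collar of small area and apply Proposition \ref{prop:surgery}.
\end{itemize}

\subsection{Approximation on a core}\label{subsec:fg}

\begin{lem}\label{lem:fg}
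Let $\Gamma$ be as in Section \ref{sec:surgery}, let $(\Gamma',C)$ be a separated core, and let $\varphi\in S(\Gamma)$. There are $\Gamma'$-compatible quasiconformal maps $F_k$, conformal on $C^+$, which converge to $W_\varphi$ locally uniformly on $C^+$.
\end{lem}

\begin{proof}
Put $W=W_\varphi$, $\Omega=W(\D)$ and $G=\chi_\varphi(\Gamma')$. The group $G$ acts freely and properly discontinuously on $\Omega$.

\emph{Chains of disks.} For a component $c$ of $\partial C$, let $\Sigma_c$ be the image under $W$ of the strip $\{1<r<2\}$ beyond $c$. These strips are disjoint, and the stabilizer of $\Sigma_c$ in $G$ is an infinite cyclic group $\langle g\rangle$. Choose a M\"obius coordinate in which $g$ fixes $\infty$. Then $g$ is a similarity and $\Sigma_c\subset\mathbb C$. Take a smooth regular simple curve $\sigma:\mathbb R\to\Sigma_c$ with $\sigma(t+1)=g(\sigma(t))$.

For a large integer $l$, take the closed round disks with centers $\sigma(j/l)$ and radii $|\sigma'(j/l)|/(4l)$, $j\in\mathbb Z$. Between each two consecutive disks, insert the smallest disk externally tangent to both. Since $\sigma(\mathbb R)/\langle g\rangle$ is compact, for large $l$ we obtain a $g$-invariant chain in $\Sigma_c$ in which consecutive disks are tangent and all other pairs are disjoint. Do this for one $c$ in each $\Gamma'$-orbit, and transport the chains by $G$.

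Remove all the disks from $\Omega$, and let $P$ be the remaining component which contains $W(C^+)$. It is simply connected and $G$-invariant. Its boundary in $\Omega$ consists of the points of tangency and of one open arc on the boundary of each disk. Let $P'$ be the union of $P$ and these open arcs.

\emph{A surface of finite area.} Let $J$ be the group generated by the reflections in the boundaries of all the disks. It is normalized by $G$. A reflection maps $P$ into the interior of its disk. A reduced word of length at least two in the reflections maps $P'$ into the interior of the disk of its leftmost letter. Hence $J$ is a free product of groups of order two, the sets $j(P)$, $j\in J$, are disjoint, and the sets $j(P')$ are joined along the open arcs in the pattern of a tree. It follows that
\[
\hat\Omega=\bigcup_{j\in J}j(P')
\]
is a simply connected domain. It omits the points of tangency, so there is a Riemann map $h:\D\to\hat\Omega$.

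Let $\hat G$ be the orientation-preserving subgroup of $J\rtimes G$. It acts freely and properly discontinuously on $\hat\Omega$, and $\hat\Omega/\hat G$ is the double of $P'/G$ along the arcs. This surface has finite topological type. Each of its ends is a puncture: it is either a copy of a puncture of $\D/\Gamma'$, or the double of the horn between two tangent circles. Therefore $\hat\Gamma=h^{-1}\hat Gh$ is a torsion-free Fuchsian group of finite coarea, and the Schwarzian derivative of $h$ lies in $S(\hat\Gamma)$. By Theorem \ref{thm:finite}, there are $\hat\Gamma$-compatible quasiconformal maps $h_k$, conformal on $\D$, which converge to $h$ locally uniformly on $\D$.

\emph{Return to $\Gamma'$.} The conformal map $e=h^{-1}\circ W$ is defined near the closure of $C^+$ in $\D$. It conjugates $\Gamma'$ to $\Gamma''=h^{-1}Gh\subset\hat\Gamma$. It induces an embedding of $C^+/\Gamma'$ in $\D/\Gamma''$ which is a homotopy equivalence and sends punctures to punctures. No boundary curve of $C^+/\Gamma'$ bounds a once-punctured disk in $\hat\Omega/\hat G$, because $C^+/\Gamma'$ is not such a disk and each boundary curve is adjacent to an annulus with $2l$ punctures. So the components of the complement of the image in $\D/\Gamma''$ are annuli of finite modulus, as are those of the complement of $C^+/\Gamma'$ in $\D/\Gamma'$.

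The embedding thus extends to a quasiconformal homeomorphism $\D/\Gamma'\to\D/\Gamma''$. Lifting and reflecting, we obtain a quasiconformal map $\tilde e$ of $\Ch$ which equals $e$ on $C^+$ and conjugates $\Gamma'$ to $\Gamma''$. The maps $F_k=h_k\circ\tilde e$ have the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:density}}\label{subsec:proof}

If $R$ has finite area, the assertion is Theorem \ref{thm:finite}. If $\Gamma$ is trivial, use the maps $W_\varphi(tz)$ with $t\uparrow1$. If $\Gamma$ is parabolic cyclic, let it act on the upper half-plane by $z\mapsto z+1$. Up to a M\"obius transformation, the developing map has the form $W(z)=z+f(e^{2\pi iz})$ with $f$ holomorphic on $\D$. The image of $W(z+i\varepsilon)$ is bounded by a smooth periodic simple curve, so it is a quasidisk. Apply Theorem \ref{thm:zhu}(1) and let $\varepsilon\downarrow0$.

In all other cases Section \ref{sec:surgery} applies. Fix $m\ge1$. By Lemma \ref{lem:core}, there are separated cores $(\Gamma_1,C_1),\dots,(\Gamma_m,C_m)$ of radii at least $m$ such that
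\[
\Gamma_i\subset\Gamma_{i+1},\qquad C_i^+\subset C_{i+1}.
\]
Indeed, $C_i^+\setminus C_i$ is relatively compact modulo $\Gamma_i$, so the second inclusion holds as soon as the next radius is large enough.

Apply Lemma \ref{lem:fg} to the largest core. We get a $\Gamma_m$-compatible map $F$, conformal on $C_m^+$, whose spherical distance from $W_\varphi$ is less than $1/m$ on $\Delta(0,m)$. The $m$ sets $F(C_i^+\setminus C_i)$ are disjoint. Hence one of them has spherical area at most $4\pi/m$.

For this $i$, the map $F$ is $\Gamma_i$-compatible and conformal on $C_i^+$. Apply Proposition \ref{prop:surgery} to $(\Gamma_i,C_i)$, and call the resulting maps $w_m$ and $\omega_m$. Postcomposing both with the same M\"obius transformation, we may assume that $\omega_m$ fixes $0,1,\infty$.

Now let $m\to\infty$. The maps $\omega_m$ are normalized and $K_0$-quasiconformal, and their Beltrami coefficients tend to zero in measure. So they converge uniformly to the identity. Since $w_m=\omega_m\circ F$ on $\Delta(0,m)$, the maps $w_m$ converge to $W_\varphi$ locally uniformly on $\D$. The Schwarzian derivatives $\varphi_m$ of $w_m|_\D$ belong to $\Teich(\Gamma)$ and converge to $\varphi$ locally uniformly. The convergence of the normalized developing maps and of the monodromies follows. \qed

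\begin{coro}
If $B(\Gamma)$ is infinite-dimensional, the locally uniform limits of points of $\dB\Teich(\Gamma)$ are exactly the points of $S(\Gamma)$.
\end{coro}

\begin{proof}
By Theorem \ref{thm:density}, it is enough to approximate $\varphi\in\Teich(\Gamma)$. Choose $\psi_k\in B(\Gamma)\setminus\{0\}$ vanishing to order at least $k$ at $0$, and scale it so that $\varphi+\psi_k\in\dB\Teich(\Gamma)$. Then $\|\psi_k\|\le3$ by \eqref{eq:nehari}. Hence $\psi_k\to0$ locally uniformly.
\end{proof}

\section{Topological quasi-Fuchsian b-groups are nowhere dense}\label{sec:nowhere}

Let $B_0(\Gamma)$ be the space of those $\psi\in B(\Gamma)$ for which $|\psi|_z$, regarded as a function on $R$, vanishes at infinity. Put
\[
\mathcal G=\dB\Teich(\Gamma)\cap\big(\Teich(\Gamma)+B_0(\Gamma)\big).
\]

\begin{theo}\label{thm:nowhere}
The set $\mathcal G$ is open and dense in $\dB\Teich(\Gamma)$, and $W_\varphi(\D)$ is not a Jordan domain for any $\varphi\in\mathcal G$. In particular, the topological quasi-Fuchsian b-groups, and hence the David--Fuchsian b-groups, are nowhere dense in $\dB\Teich(\Gamma)$.
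\end{theo}

Since $\Teich(\Gamma)$ is open, $\mathcal G$ is relatively open. The other assertions are the following two claims.

\begin{claim}
The set $\mathcal G$ is dense in $\dB\Teich(\Gamma)$.
\end{claim}

\begin{proof}
Let $E_k\subset\D$ be the preimages of a compact exhaustion of $R$. For $\psi\in B(\Gamma)$, truncate the reproducing formula:
\[
\psi_k(z)=\frac3\pi\int_{E_k}\frac{(1-|\zeta|^2)^2\,\psi(\zeta)}{(1-z\bar\zeta)^4}\,d\xi\,d\eta\qquad(\zeta=\xi+i\eta).
\]
Then $\psi_k$ is $\Gamma$-invariant and $\psi_k\to\psi$ locally uniformly. Estimating at $z=0$ and using M\"obius invariance, we get
\[
|\psi_k|_z\le3\|\psi\|\cosh^{-2}\big(d(z,E_k)/2\big).
\]
So $\psi_k\in B_0(\Gamma)$ and $\|\psi_k\|\le3\|\psi\|$.

Let $\varphi\in\dB\Teich(\Gamma)$ and $t>0$. Take $\varphi_0\in\Teich(\Gamma)$ with $\|\varphi-\varphi_0\|<t$. Suppose that the connected set $\{\varphi_0+\psi\mid\psi\in B_0(\Gamma),\ \|\psi\|<3t\}$ misses the Bers boundary. Then it lies in $\Teich(\Gamma)$. By the preceding paragraph, the open ball of radius $t$ about $\varphi_0$ in $B(\Gamma)$ lies in $S(\Gamma)$. By Theorem \ref{thm:zhu}(2), this ball lies in $\Teich(\Gamma)$, which is impossible because it contains $\varphi$. Thus $\mathcal G$ has a point within distance $4t$ of $\varphi$.
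\end{proof}

\begin{claim}
Let $\varphi=\varphi_0+\psi\in S(\Gamma)$, with $\varphi_0\in\Teich(\Gamma)$ and $\psi\in B_0(\Gamma)$. If $W_\varphi(\D)$ is a Jordan domain, then $\varphi\in\Teich(\Gamma)$.
\end{claim}

\begin{proof}
Put $p=p_\varphi$. By Carath\'eodory's theorem, $W_\varphi$ extends continuously and injectively to $\overline\D$. Take $\varepsilon$ and $A$ from Lemma \ref{lem:epstein}(4) for $\varphi_0$. Let $E$ be the preimage of a compact subset of $R$ outside which $|\psi|_z\le\varepsilon$.

We first show that $(p(x)|p(z))_{p(y)}$ is bounded over all triples with $y\in[x,z]\cap E$. Suppose that it tends to infinity along $x_k,y_k,z_k$. By equivariance, we may assume that $y_k$ converges in $\D$. Since $p$ is Lipschitz, after passing to a subsequence $x_k\to\xi$ and $z_k\to\eta$ with $\xi,\eta\in\partial\D$. These points are distinct, as $y_k\in[x_k,z_k]$. By Lemma \ref{lem:epstein}(1), $p(x_k)$ and $p(z_k)$ converge to the distinct points $W_\varphi(\xi)$ and $W_\varphi(\eta)$. The Gromov products are then bounded, a contradiction.

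Now take any segment $[x,z]$. The points of $[x,z]\cap E$ are mapped to within a bounded distance of $[p(x),p(z)]$. On each component of $[x,z]\setminus E$, the map $p$ is an $A$-quasigeodesic whose ends are within a bounded distance of $[p(x),p(z)]$. By the Morse lemma, all of $p([x,z])$ lies within a distance of $[p(x),p(z)]$ which does not depend on $x$ and $z$.

This neighborhood is covered by at most $d(p(x),p(z))+1$ balls of a fixed radius. Apply Lemma \ref{lem:epstein}(2) to points at unit spacing on $[x,z]$. We find that $d(x,z)$ is at most a constant times $d(p(x),p(z))+1$. So $p$ is a quasi-isometric embedding. By Lemma \ref{lem:epstein}(3) and Theorem \ref{thm:zhu}(1), $\varphi\in\Teich(\Gamma)$.
\end{proof}

This proves Theorem \ref{thm:nowhere}.

\section{An open set of the Bers boundary without cusps}\label{sec:cusps}

\begin{de}
We call $R=\D/\Gamma$ \emph{$L$-wide} if there is a closed convex region $H\subset\D$ with non-empty interior, bounded by complete geodesics at mutual distance at least $L$, such that the translates $\gamma H$, $\gamma\in\Gamma$, have disjoint interiors.
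\end{de}

\begin{exa}
Take a pair of pants whose three cuffs have the same small length, and let $H$ be its universal cover. By the collar lemma, the sides of $H$ are at mutual distance at least $L$ if the length is small enough. The double $R$ of $H$ along its sides is $L$-wide. Mapping $H$ conformally onto a half-plane and reflecting, we see that $R$ is the complement of a Cantor set in the sphere. It covers a closed surface of genus two regularly, so its group is of the first kind. The doubles of the right-angled hexagons which tile $H$ form a decomposition of $R$ into isometric pairs of pants. In particular, $R$ satisfies the hypotheses of both \cite{Mat1} and \cite{Mat2}.
\end{exa}

\begin{theo}\label{thm:cusps}
There is an absolute constant $L_0$ with the following property. If $R$ is $L_0$-wide, then some point of $\dB\Teich(\Gamma)$ has a neighborhood in $B(\Gamma)$ which contains no cusp. In particular, cusps are not dense in the Bers boundary of the surface in the Example with $L=L_0$.
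\end{theo}

We shall fold the developing map at one point of $H$ until it ceases to be univalent. In front of each side of $H$, we make its image look like a sector of angle greater than $\pi$. No other part of the image can come close to the vertex of such a sector. This prevents the folds met by a closed geodesic from cancelling its translation length.

\subsection{Construction of the boundary point}

Put $\alpha=5/4$ and $\beta=(1-\alpha^2)/2=-9/32$. For $a,b\in\overline\D$ let
\[
q_{a,b}(z)=\beta\,\frac{(\bar a-\bar b)^2}{(1-\bar az)^2(1-\bar bz)^2}.
\]
For $a\ne b$ this is the Schwarzian derivative of $\big((1-\bar az)/(1-\bar bz)\big)^\alpha$. The family is natural under $\Aut(\D)$, and $|q_{a,b}|_0=|\beta||a-b|^2/4$. Hence $\|q_{a,b}\|\le9/32$. The Euclidean diameter of $\Delta(m,l)$ is at most $2e^{l-d(0,m)}$, so
\begin{equation}\label{eq:decay}
|q_{a,b}|_z\le e^{2l-2d(z,m)}\qquad\text{if }a,b\in\Delta(m,l).
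\end{equation}
The constant differential $q_0=1$ satisfies $|q_0|_z\le4e^{-2d(z,0)}$.

Let $R$ be $L$-wide. Below, $o(1)$ denotes a quantity which tends to zero as $L\to\infty$, uniformly in $R$. The open $L/2$-neighborhoods of the sides of $H$ are disjoint and do not cover $H$. So we may assume that $0\in H$ and $d(0,\partial H)\ge L/2$.

For each side $\lambda$, take the perpendicular from $0$ to $\lambda$. Let $m_\lambda$ be its point at distance $L/8$ from $\lambda$, and let $a_\lambda,b_\lambda$ be its points at distance $L/100$ from $m_\lambda$. For $0\le t\le8$ define
\[
\Phi_t=\sum_{\gamma\in\Gamma}\gamma^*\Big(tq_0+\sum_\lambda q_{a_\lambda,b_\lambda}\Big),
\]
where $\gamma^*q=(q\circ\gamma)(\gamma')^2$.

Each term has a \emph{center}, namely the corresponding translate of $0$ or of $m_\lambda$. The centers are $L/4$-separated. By \eqref{eq:decay}, the series converges locally uniformly, and the terms with centers at distance at least $L/8$ from $z$ contribute at most
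\begin{equation}\label{eq:tail}
O\big(e^{2r}e^{L/50-L/8}\big)
\end{equation}
to the pointwise norm on $\Delta(z,r)$. There is at most one other term. Hence $\Phi_t\in B(\Gamma)$, and for large $L$ we have $\|\Phi_0\|\le1/3$ and $\|\Phi_8\|>3/2$. By \eqref{eq:nehari}, there is $\tau\in(0,8)$ with
\[
\Phi_\tau\in\dB\Teich(\Gamma).
\]

\subsection{Proof of Theorem \ref{thm:cusps}}

Suppose that the theorem is false. Then there is a sequence of $L$-wide surfaces, with $L\to\infty$, and on each of them a cusp $\varphi$ with $\|\varphi-\Phi_\tau\|=o(1)$. We omit the index of the sequence, and we discard finitely many terms when necessary. A \emph{uniform} constant is one which does not depend on the index. Write $W=W_\varphi$ and $p=p_\varphi$.

\begin{claim}\label{claim:limits}
Let $V$ be a non-constant limit of maps $M\circ W\circ g$ along a subsequence, where the $M$ are M\"obius transformations and $g\in\Aut(\D)$. Then $V$ is univalent and extends continuously to $\overline\D$. Each value $V(\xi)$, $\xi\in\partial\D$, lies on the boundary of an open round disk contained in $V(\D)$.
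\end{claim}

\begin{proof}
Univalence follows from Hurwitz's theorem. By \eqref{eq:tail}, the Schwarzian derivative of $V$ is a limit of pull-backs of single terms of the series. So it is either a multiple of a pull-back of $q_0$ by an element of $\Aut(\D)$, or $q_{a,b}$ with distinct $a,b\in\overline\D$. Except when $\xi\in\{a,b\}$ in the second case, $V$ extends conformally across $\xi$. In the exceptional case $V(\D)$ has a corner of angle $\alpha\pi>\pi$ at $V(\xi)$. In both cases the disk exists.
\end{proof}

Take $\varepsilon$ from Lemma \ref{lem:epstein}(4) for $K=5$, and fix $r_0$ with $32e^{-2r_0}<\varepsilon/2$. Then $|\varphi-\Phi_0|_z\le\varepsilon$ outside $\Gamma\Delta(0,r_0)$. So $p$ is a uniform quasigeodesic on every geodesic segment or line avoiding this set.

Let $\gamma$ be a hyperbolic element with $\chi_\varphi(\gamma)$ parabolic. Its axis meets $\Gamma\Delta(0,r_0)$, since a parabolic transformation cannot translate a quasigeodesic line. List in order the disks $\gamma_i\Delta(0,r_0)$, $i\in\mathbb Z$, met by the axis. Let $x_i$ be the point of the axis nearest to $\gamma_i(0)$, and put
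\[
P_i=p(x_i),\qquad G_i=(P_{i-1}|P_{i+1})_{P_i}.
\]
Since $p$ is Lipschitz, it is a uniform quasigeodesic on each $[x_i,x_{i+1}]$.

The segment $[x_i,x_{i+1}]$ leaves $\gamma_iH$ through a side $\gamma_i\lambda$. Seen from $m_\lambda$, the disk $\Delta(0,r_0)$ and the line $\lambda$ shrink to the two ends of the geodesic through $a_\lambda$ and $b_\lambda$. So the segment contains a point $y_i^+$ at distance $o(1)$ from $\gamma_i(m_\lambda)$, and its direction there approaches that of $\gamma_i[a_\lambda,b_\lambda]$. In the same way, the side through which $[x_{i-1},x_i]$ enters $\gamma_iH$ gives a point $y_i^-$. The points $x_i,y_i^+,y_{i+1}^-,x_{i+1}$ lie in this order, and consecutive ones are at distance at least $L/5$.

\begin{claim}\label{claim:gate}
There is a uniform constant $B$ such that $G_i\le d(P_i,p(y_i^\pm))+B$ for all $i$ and both signs.
\end{claim}

\begin{proof}
For each fixed surface there is such a bound, by periodicity. If the claim fails, then by symmetry we can choose a subsequence of the surfaces and indices $i$ such that $G_i-s\to\infty$, where $y=y_i^+$ and $s=d(P_i,p(y))$. We also have $s\to\infty$.

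The segments $[P_i,P_{i-1}]$ and $[P_i,P_{i+1}]$ stay uniformly close for the length $G_i$. By the Morse lemma, there is $y'\in[x_{i-1},x_i]$ with $d(p(y),p(y'))$ uniformly bounded. Choose $g,g'\in\Aut(\D)$ which map the real diameter onto the axis of $\gamma$, with $g(0)=y$ and $g'(0)=y'$. Choose a M\"obius transformation $M$ sending $p(y)$ to $\iota(0)$. The osculating transformations of $M\circ W\circ g$ and $M\circ W\circ g'$ at $0$ stay in a compact set. Along a subsequence, these maps therefore converge to univalent maps $V$ and $V'$. Since $W$ is injective and $d(y,y')\to\infty$, the domains $V(\D)$ and $V'(\D)$ are disjoint.

By \eqref{eq:tail}, the Schwarzian derivative of $V$ is $q_{-1,1}$. So $V(\D)$ is a M\"obius image of a sector of angle $\alpha\pi$, with vertices $V(\pm1)$. Since $s\to\infty$ and $G_i-s\to\infty$, the Epstein maps of $V$ and $V'$ send the real diameter to quasigeodesics at a bounded distance from one and the same line. By Lemma \ref{lem:epstein}(1), $V(1)$ is a boundary value of $V'$. By Claim \ref{claim:limits}, $V'(\D)$ contains an open round disk with $V(1)$ on its boundary. Such a disk meets $V(\D)$, because $\alpha>1$. This is a contradiction.
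\end{proof}

By the Morse lemma, $d(P_i,P_{i+1})$ differs by a uniformly bounded amount from
\[
d(P_i,p(y_i^+))+d(p(y_i^+),p(y_{i+1}^-))+d(p(y_{i+1}^-),P_{i+1}).
\]
The middle term tends to infinity uniformly in $i$. Let $\delta$ be a hyperbolicity constant of $\Hh$ for the Gromov product. By Claim \ref{claim:gate}, for large $L$ we have
\begin{equation}\label{eq:chain}
d(P_i,P_{i+1})\ge G_i+G_{i+1}+2\delta+1\qquad(i\in\mathbb Z).
\end{equation}

Put $T_i=(P_0|P_{i+1})_{P_i}$, so that $T_0=0$. We show by induction that $T_i\le G_i+\delta$. If this holds for $i-1$, then
\[
(P_0|P_{i-1})_{P_i}=d(P_{i-1},P_i)-T_{i-1}>G_i+\delta .
\]
Since $G_i\ge\min\{(P_0|P_{i-1})_{P_i},T_i\}-\delta$, it holds for $i$. Using \eqref{eq:chain} again, we obtain
\[
d(P_0,P_k)=\sum_{i=0}^{k-1}\big(d(P_i,P_{i+1})-2T_i\big)\ge k .
\]
The element $\chi_\varphi(\gamma)$ shifts the sequence $(P_i)$ by a non-zero number of steps. Hence $d(P_0,\chi_\varphi(\gamma)^kP_0)\ge k$ for all $k\ge1$, which is impossible for a parabolic transformation. This proves Theorem \ref{thm:cusps}. \qed

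\section{Comparison with earlier results}\label{sec:comp}

Theorem \ref{thm:density} uses Theorem \ref{thm:finite} and does not give a new proof of it. It is consistent with the examples of \cite{Geh,Sug1,Mz}, and with the isolated points of $S(1)$ found by Thurston \cite{Thu}, all of which concern the norm. It shows that such examples cannot be distinguished from quasi-Fuchsian groups by an open condition on finitely many group elements, or on a compact part of the developing map.

For the trivial group, Theorem \ref{thm:density} is the classical approximation of $W(z)$ by $W(tz)$. For a group of the first kind there is no smaller invariant disk to restrict to, and Proposition \ref{prop:surgery} replaces this restriction. The idea of enlarging a Kleinian group by reflections in tangent circles, used in Lemma \ref{lem:fg}, is familiar from the work of Brooks \cite{Brk}. Yamamoto \cite{Yam} also studied boundary groups of finitely generated groups of the second kind by comparing them with groups of the first kind.

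Matsuda \cite{Mat1} obtained infinite-dimensional holomorphic families of David--Fuchsian b-groups, for surfaces whose closed geodesics have lengths bounded below and which have infinitely many independent closed geodesics of bounded length. By Theorem \ref{thm:nowhere}, all such families lie in one closed nowhere dense subset of the boundary. If $R$ has finite area, then $B_0(\Gamma)=B(\Gamma)$ and $\mathcal G$ is the whole boundary, so we recover the statement of Bers and Maskit quoted in the introduction. For the trivial group and $\varphi_0=0$, the criterion for Jordan domains proved in Section \ref{sec:nowhere} goes back to Becker and Pommerenke \cite{BP}.

The closest result to Theorem \ref{thm:cusps} is the following.

\begin{theo}[{\cite[Theorem 3.1]{Mat2}}]
If $R$ is of infinite type, has at least two ends, and has a pants decomposition with cuff lengths bounded above and below, then maximal cusps are not dense in its Bers boundary.
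\end{theo}

A maximal cusp pinches curves in every end, and the proof in \cite{Mat2} separates it from a boundary point which degenerates in only one end. That argument does not exclude cusps which pinch fewer curves. Theorem \ref{thm:cusps} excludes all cusps, under a different geometric hypothesis, and the Example satisfies both hypotheses. We have not determined for which surfaces cusps are dense. In particular, we do not know the answer for infinite cyclic covers of closed surfaces.

\end{document}
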